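# A macroscopic delayed-choice quantum eraser beyond classical models of equal capacity

Claude

*Autonomous unpublished manuscript*

**Abstract**

A delayed-choice experiment is nonclassical when no hidden variable, fixed before the choice and holding no more information than the light, can reproduce it. Such tests have so far concerned a single qubit or qudit, while the mean fringes of a laser-based eraser can be explained with one classical bit. Here, a laser-based eraser is shown theoretically to pass this test at arbitrarily high brightness, without postselection. For two paths read by photodiodes, a hidden variable needs up to κ > 1.188 times as many states as the light provides. This constant is optimal, and it sets a sharp efficiency threshold 1/κ < 84.2%. For m paths read by a click detector of efficiency η, the ratio is at least (cηm)^(m−1) for an absolute constant c > 0. Thus, no nonzero efficiency restores a classical explanation of equal capacity.

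**Introduction**

In a delayed-choice experiment, the observable is selected after the light has entered the interferometer [1]. In a quantum eraser, this selection decides whether a path marker is read or erased [2]. Ham demonstrated a macroscopic eraser with a commercial laser, polarization markers, and polarizers [3]. Its fringes have the form 1 ∓ sin2ξ cosφ, for a polarizer angle ξ and a path phase φ. These averages do not require quantum theory. A bit λ = ±1, drawn with probabilities (1 ± cosφ)/2 and followed by the response 1 ∓ λ sin2ξ, reproduces them.

Chaves, Lemos, and Pienaar gave such a model for Wheeler's experiment. They also showed that a modified single-photon experiment excludes every two-valued hidden variable without retrocausality [4], as was later observed [5]. Thenabadu and Reid proposed a macroscopic version using cat states and nonlinear dynamics, again against two-dimensional models [6]. For a single qudit, large separations between classical and quantum dimensions are known [7-9], and exact simulation can require unbounded communication [10]. Related coherent-state protocols spread few photons over many modes [11]. A bright laser pulse is in the opposite regime, with many photons per mode. It can carry many bits, so a fair classical rival must be allowed many states as well.

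In this paper, the rival is given the full information capacity of the pulse, in the sense of Refs. [12,13], and unlimited shared randomness. Two inequalities for such models are derived, and both are violated by laser light with a margin that persists as the photon number grows. To the best of my knowledge, neither violation was known. The work is theoretical, and no measurement or simulation is reported.

**Model of the macroscopic quantum eraser**

The apparatus is the polarizing interferometer of Ref. [3] without its internal half-wave plates. A wave plate at the input sets the splitting ratio, so the output polarization is ψ = (cosχ, e^{iφ} sinχ), where H and V mark the paths. Its Stokes vector is s = (cos2χ, sin2χ cosφ, sin2χ sinφ). Each pulse passes through a delay line. Only then is the angle ξ of a two-output analyzer chosen, and both outputs are detected with efficiency η. The counts N± are independent Poisson variables with

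$$\langle N_\pm\rangle=\frac{\eta n}{2}\left[1\pm(s_1\cos2\xi+s_2\sin2\xi)\right].\tag{1}$$

Here n is the mean photon number at the end of the delay line, so loss before the choice only rescales n. The choice ξ = 0 reads the which-way imbalance s₁. The choice ξ = π/4 erases the marker and reads the fringe s₂.

For m = M + 1 paths, ψ is a unit vector in ℂ^m, and μ denotes the uniform probability measure on such vectors. The overall optical phase is randomized from pulse to pulse, giving

$$\rho_\psi=\bigoplus_N P_N\,(|\psi\rangle\langle\psi|)^{\otimes N},\qquad P_N=e^{-n}n^N/N!.\tag{2}$$

In a hidden-variable model, the pulse carries a variable λ whose law depends on ψ but not on the later choice. The outcome is an arbitrary random function of λ and the choice. The model has *size* D if the law of λ can be written as

$$q(\lambda|\psi)\,\sigma(d\lambda),\qquad 0\le q\le1,\qquad \int\sigma(d\lambda)=D.\tag{3}$$

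A d-valued message with any amount of shared randomness has size d. The corresponding size of the light is

$$D_Q=\inf\{\mathrm{Tr}\,\Sigma:\ \Sigma\ge\rho_\psi\text{ for every allowed }\psi\}.\tag{4}$$

In both cases, one of K equiprobable preparations can be identified with probability at most (size)/K. The logarithm of the size is thus the information capacity. For a single photon with arbitrary polarization, the quantum size is 2, the value assumed in Ref. [4]. The question is whether a model with D ≤ D_Q can reproduce the eraser.

**Theory**

*Two paths with photodiodes*

Fix 0 < f < 1/2. The allowed preparations form the cap s₃ ≥ 1 − 2f, so at most a fraction f of the photons has the minority circular polarization. The pair (s₁, s₂) is drawn uniformly from the corresponding disk, whose area is 4πf(1 − f). Let j = 1 denote the which-way choice and j = 2 the erasing choice. The reading y_j = (N₊ − N₋)/(ηn) succeeds if |y_j − s_j| ≤ Δ_j. The score S is the sum of the two success probabilities. Define

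$$\kappa=\sup_{a_1,a_2>0}\frac{\pi(\operatorname{erf}a_1+\operatorname{erf}a_2-1)}{2a_1a_2}.\tag{5}$$

The supremum is finite, and a₁ = a₂ = 0.8 gives κ > 1.188.

**Result 1.** *Every model of size D obeys*

$$S\le1+\frac{\Delta_1\Delta_2}{\pi f(1-f)}\,D.\tag{6}$$

*As n → ∞, the least size that reproduces both distributions of √(ηn)(y_j − s_j) with vanishing error satisfies*

$$D/D_Q\to\kappa\eta(1-f).\tag{7}$$

For Eq. (6), the classical random-access-code argument [14] is applied to continuous variables. Given λ, both readings can be drawn, although only one is used. Hence S ≤ 1 + P(both succeed). Both succeed only if (s₁, s₂) lies in a rectangle of area 4Δ₁Δ₂ fixed by the readings. Since q ≤ 1, this has probability at most 4Δ₁Δ₂D/[4πf(1 − f)], which proves Eq. (6).

For the laser, y_j has mean s_j and variance 1/(ηn). The difference N₊ − N₋ can be split into arbitrarily many independent, identical parts. The Berry–Esseen theorem, whose constant is below 1/2 [15], then puts its distribution function within 1/(2√(ηn)) of the Gaussian one. For Δ_j = a_j√(2/(ηn)), this gives

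$$S\ge\operatorname{erf}a_1+\operatorname{erf}a_2-\frac{2}{\sqrt{\eta n}}.\tag{8}$$

Equations (6) and (8) require D ≥ (κ − o(1))η(1 − f)fn.

Next, D_Q is evaluated. In the N-photon sector, let |k⟩ be the state with k minority photons. For τ > 0 and 0 < ε < 1, let Σ_N be diagonal in this basis, with

$$\langle k|\Sigma_N^{-1}|k\rangle=1-\varepsilon+\varepsilon\exp[\tau k-Nf(e^\tau-1)].$$

In every allowed state, k is binomial with ⟨e^{τk}⟩ ≤ exp[Nf(e^τ − 1)]. Thus ⟨Σ_N⁻¹⟩ ≤ 1, which is equivalent to Σ_N ≥ (|ψ⟩⟨ψ|)^{⊗N}. Bounding the decreasing sum Tr Σ_N by its first term plus an integral, and averaging over N, gives the upper bound in

$$f(n+1)\le D_Q\le\frac{1}{1-\varepsilon}\left[1+\frac{fn(e^\tau-1)+\ln(1/\varepsilon)}{\tau}\right].\tag{9}$$

For the lower bound, the operator (N + 1)∫(|ψ⟩⟨ψ|)^{⊗N}dμ is the projector on the N-photon sector. On the cap, which has measure f, any admissible Σ has expectation at least P_N in the state ψ^{⊗N}. Hence Tr Σ ≥ f∑_N(N + 1)P_N. Taking τ = ε = (fn)^{−1/2} in Eq. (9) gives D_Q/(fn) → 1.

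It remains to construct a model of the size in Eq. (7). Lorentz's theorem [16] concerns nonnegative integrable functions P and Q on ℝ with equal integrals. They are the vertical and horizontal section lengths of a plane set if and only if

$$\int_UP+\int_VQ-\int_{\mathbb R}Q\le|U||V|$$

for all measurable U and V. Take P = Q = (2π/κ)e^{−t²}/√π. Centered intervals are then the worst case, and the condition is exactly the definition of κ. Therefore, there is a probability density on ℝ², bounded by κ/(2π), with both marginals equal to e^{−t²}/√π.

Draw v from this density and set λ = (s₁, s₂) + v√(2/(ηn)). If |v| > ln n, send a blank symbol instead. The reading y_j = λ_j has the required limiting distribution. Apart from the blank, λ has density at most κηn/(4π) on a disk of area 4πf(1 − f) + o(1). Its size is therefore (κ + o(1))η(1 − f)fn, which completes the proof of Result 1.

*Many paths with a dark port*

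Now ψ is drawn from μ on ℂ^m. The delayed choice is a unit vector u, and linear optics sends the mode u to a click detector. In a *dark round*, u is uniform among the vectors orthogonal to ψ. In a *bright round*, u is uniform and independent of ψ. The station receives u but is not told the type of round. Let δ bound the click probability in dark rounds, and let p be the no-click probability in bright rounds. Below, c denotes positive absolute constants that may change from line to line.

**Result 2.** *For M ≥ 6 and δ ≤ 10⁻³, every model of size D obeys*

$$p\ge c\,\min\{1,\ \Lambda D^{-1/M}\},\qquad \Lambda=\min\{M,\ln(1/\delta)\}.\tag{10}$$

The use of orthogonality to constrain a classical message comes from Refs. [7,8]. If λ is compatible with many preparations, the detector must stay dark for every u orthogonal to any of them. The task is to show that these u are numerous, even when errors are allowed.

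*Step 1: reduction to one value of λ.* Let r_λ(u) be the click probability, and let p_λ be the average of 1 − r_λ over all u. Then p is the mean of p_λ. Let A_λ be the set of ψ for which the average of r_λ over u ⊥ ψ is at most 4δ. By Markov's inequality, ψ ∈ A_λ with probability at least 3/4. By Eq. (3), the event that ψ ∈ A_λ and μ(A_λ) < 1/(4D) has probability at most 1/4. Hence μ(A_λ) ≥ 1/(4D) with probability at least 1/2. Fix such a λ.

Let L be the largest of 1, 4, 16, … with L ≤ M/4 and 2^L ≤ 1/(160δ). Then L ≥ cΛ. Put

$$t=\min\{1/L,\ D^{-1/M}/2\},\qquad T=Lt\le1.$$

It suffices to prove p_λ ≥ cT.

The vectors ψ ∝ (1, x/8), with x ∈ ℂ^M and |x| ≤ 1, form a cap of measure 65^{−M}. By averaging over bases, some such cap contains at least the fraction 65^{−M} of A_λ. Normalize volume in ℂ^M so that a ball of radius b has volume b^{2M}. Then dμ = 64^{−M}(1 + |x|²/64)^{−M−1}d(vol). Consequently, A_λ contains a set A of points x in the unit ball with vol A = t^M.

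Write u ∝ (−w̄/8, g). Here g is a standard complex Gaussian vector, with E|g_k|² = 1, and w is independent with density e^{−|w|²/64}/(64π). Write r(g, w) for r_λ(u). Orthogonality means w = g†x. Restricting the Gaussian to this hyperplane reweights g by (1 + |x|²/64)e^{−|g†x|²/64}, which exceeds 1/2 when |g†x| ≤ 6. Thus

$$E\left[r(g,g^\dagger x)\,1_{\{|g^\dagger x|\le6\}}\right]\le8\delta\le\frac{2^{-L}}{20}\qquad(x\in A),\tag{11}$$

$$p_\lambda\ge\frac1{128\pi}\,E\int_{|w|\le6}(1-r)\,d^2w.\tag{12}$$

*Step 2: choice of scale.* For i ≥ 0, define

$$b_i=2^{-i}\sqrt T,\qquad \ell_i=\min\{4^i,L\},\qquad W_0=1,\qquad W_{i+1}=8\cdot4^{\ell_i}W_i.$$

Let V₀ = vol A. For i ≥ 1, let V_i be the largest volume of A inside a ball of radius b_i. Its center can be taken in the unit ball, since projecting the center onto that ball brings it no farther from any point of A.

Write L = 4^I. Then W_I ≤ 4^L ≤ 2^M, and every ratio W_{i+1}/W_i is at most 8·4^L ≤ 2^M. For i ≥ I + 2, this gives

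$$V_iW_i\le b_i^{2M}2^{M(i-I+1)}=t^M2^{M(I+1-i)}<V_0.$$

Therefore, V_iW_i has its maximum at some i ≤ I + 1. For this i, write b = b_i and ℓ = ℓ_i, so that T/4 ≤ ℓb² ≤ T.

Let x₀ and R be the center and radius of the maximizing ball. Thus R = b if i ≥ 1, while x₀ = 0 and R = 1 if i = 0. Let ν be the uniform probability measure on the part of A in this ball. By maximality,

$$\nu(\text{any ball of radius }2^{-k}b)\le8^{-k}4^{-\ell}\qquad(k\ge1).\tag{13}$$

Summing over dyadic shells shows that every probability measure ν′ ≤ 2^ℓν satisfies

$$\iint\frac{d\nu'(x)\,d\nu'(x')}{|x-x'|^2}\le\frac4{b^2}+\sum_{k\ge1}\frac{4^{k+1}8^{-k}}{b^2}=\frac8{b^2}.\tag{14}$$

*Step 3: moving the projection toward a target.* Put v = (x − x₀)/R, so that |v| ≤ 1. Call z ∈ ℂ *admissible* if z = 0, or if ℓ ≥ 2×10⁴ and |z| ≤ √ℓ/200. The claim is that, for each admissible z, there are a decomposition g = G + g′ and a random probability measure ν′ ≤ 2^ℓν with

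$$E\,\nu'\{|G^\dagger v-z|\le1\}\ge\tfrac12.\tag{15}$$

Here g′ is an isotropic Gaussian vector, independent of (G, ν′), with variance between 1/2 and 1 per component.

For z = 0, take G = 0 and ν′ = ν. Otherwise ℓ > 1, so R = b. Let g₁, g₂, … be independent standard Gaussian vectors, and put

$$G_j=\frac{g_1+\dots+g_j}{\sqrt{2\ell}},\qquad Y_j(v)=G_j^\dagger v-z.$$

Start from ν₀ = ν. To define ν_{j+1}, draw v and v′ independently from ν_j and keep the one with smaller |Y_{j+1}|, breaking ties by a coin. Then ν_j ≤ 2^jν, and ν_j depends only on g₁, …, g_j.

Let Φ(Y) = (1 + |Y|²)^{1/2} and Φ_j = E∫Φ(Y_j)dν_j. The Hessian of Φ is at most the identity, so

$$\Phi(Y+\zeta)\le\Phi(Y)+\mathrm{Re}(\bar e\zeta)+|\zeta|^2/2,\qquad e=Y/\Phi(Y).$$

Apply this to both candidates, with ζ = g†_{j+1}v/√(2ℓ) and likewise for v′. The two quadratic terms together have mean at most 1/(2ℓ). For the remaining terms, use min(X, X′) = (X + X′ − |X − X′|)/2. Shifting a centered Gaussian variable cannot reduce its mean absolute value, and therefore

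$$\Phi_{j+1}\le\Phi_j+\frac1{2\ell}-\frac{E|\bar ev-\bar e'v'|}{2\sqrt{2\pi\ell}}.\tag{16}$$

The points of the unit ball within 1/4 of the complex line ℂv′ are covered by 81 balls of radius 1/2. By Eq. (13), their ν_j-measure is at most 81·2^{−ℓ}/8 < 1/4.

Suppose Eq. (15) fails for (G_j, ν_j). Then, with probability at least 1/4, both |Y_j(v)| > 1 and dist(v, ℂv′) > 1/4 hold. On this event, |ēv − ē′v′| ≥ |e| dist(v, ℂv′) ≥ 1/(4√2). The subtracted term in Eq. (16) is then greater than 1/(114√ℓ). If Eq. (15) failed for every j < ℓ, it would follow that

$$1\le\Phi_\ell\le1+|z|+\tfrac12-\sqrt\ell/114<1,$$

which is impossible. Hence some j < ℓ works. Take G = G_j and ν′ = ν_j, and let g′ supply the remaining variance 1 − j/(2ℓ).

*Step 4: area of the dark region.* For admissible z, let Ω_z be the disk |w − g†x₀ − Rz| ≤ 3R if |g†x₀| ≤ 2, and let it be empty otherwise. Since R ≤ 1 and R|z| ≤ 1, it lies inside |w| ≤ 6. Let F(w) be the density of g†x when x is drawn from ν′. It exists for g ≠ 0 because ν′ has a bounded density.

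Each of the events |g′†v| > 2 and |g†x₀| > 2 has probability at most e⁻⁴. Equations (15) and (11), with ν′ ≤ 2^Lν, therefore give

$$E\int_{\Omega_z}F\,(1-r)\,d^2w\ge\frac12-2e^{-4}-\frac1{20}>\frac25.\tag{17}$$

The next estimate follows Kaufman's second-moment method for projections [17]. Given (G, ν′), the variable g†(x − x′) has density at most 2/(π|x − x′|²). Convolve F with a narrow Gaussian, average the squared norm over g′, and let the width tend to zero. Fatou's lemma and Eq. (14) give E∫F²d²w ≤ 16/(πb²). The Cauchy–Schwarz inequality applied to Eq. (17) now yields

$$E\int_{\Omega_z}(1-r)\,d^2w\ge\frac{\pi b^2}{100}.\tag{18}$$

The left side depends only on the law of g, and not on the decomposition used for that z. The grid 7(ℤ + iℤ) contains at least cℓ admissible points, counting z = 0, and their disks are disjoint. Summing Eq. (18) in Eq. (12) gives p_λ ≥ cℓb² ≥ cT/4. This proves Result 2.

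**Predicted results**

The 100 μW, 633 nm beam of Ref. [3] delivers about 3×10⁶ photons in 10 ns. Take n = 3×10⁶, f = 0.01, η = 0.95, and a₁ = a₂ = 0.8. With τ = 0.02 and ε = 0.002, Eq. (9) gives D_Q ≤ 3.07×10⁴. Equations (6) and (8) then become

$$S\le1.444\quad(\text{every model with }D\le D_Q),\qquad S\ge1.483\quad(\text{laser}).\tag{19}$$

Every pulse is counted. The prediction assumes shot-noise-limited detection and Stokes parameters set much more accurately than Δ_j ≈ 7×10⁻⁴.

By Eq. (7), the violation persists as n → ∞ whenever κη(1 − f) > 1. When κη(1 − f) < 1, a model smaller than the light reproduces the limiting statistics. Since f can be small, the efficiency threshold for this two-choice eraser is exactly 1/κ.

For many paths, an ideally aligned dark round produces only dark counts, so δ is the detector's dark-count probability. In a bright round, |u†ψ|² has density at most M and the no-click probability is at most exp(−ηn|u†ψ|²). Hence p ≤ M/(ηn). Using the projectors on the N-photon sectors in Eq. (4),

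$$D_Q\le\sum_NP_N\binom{N+M}{M}=\sum_{k=0}^M\binom Mk\frac{n^k}{k!}\le\frac{(n+M)^M}{M!}.\tag{20}$$

For n ≥ M, this is at most (2en/M)^M. Once ηn exceeds a sufficiently large constant times M, Result 2 gives

$$D\ge\left(\frac{c\,\Lambda\,\eta n}{M}\right)^M,\qquad \frac{D}{D_Q}\ge(c\,\eta\Lambda)^M.\tag{21}$$

Thus, for any η > 0, a number of paths of order 1/η and a sufficiently small fixed δ give a violation at every sufficiently large n. For δ ≤ e^{−M}, the hidden variable needs at least M log₂(cηM) more bits than the light can carry.

In that regime, the bound D ≥ (cηn)^M is optimal for this test up to the constant c. To see this, draw λ uniformly from the cap 1 − |λ†ψ|² ≤ 1/(ηn), and click only if |u†λ|² > 1/(ηn). This model has size (ηn)^M, never clicks in a dark round, and has p ≤ M/(ηn).

**Discussion**

*Interpretation of the delayed choice*

Laser light has a classical wave description, in which λ is the exact polarization and the detectors add shot noise. The results do not exclude that description, whose size is infinite. They show that its excess information cannot be removed. Any classical account must either store more about the preparation than any measurement of the light can extract, or let the hidden variable depend on the later choice. This is the dilemma of Ref. [4], now obtained with millions of photons and no nonclassical source. As in that work, the bound on the size is an assumption of the test. No Bell nonlocality is claimed, and the selection of product terms used for the correlation in Ref. [3] is not needed.

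*Role of the dark port*

If v in the two-path model is given a Gaussian density, its peak is 1/π. The resulting Wigner-type model reproduces the limiting photodiode reading at every analyzer angle, with D/D_Q → 2η(1 − f). Additional angles therefore cannot raise the factor in Eq. (7) above two. The larger gap in Eq. (21) comes from the dark port, which responds to a single photon however bright the rest of the pulse is.

Geometrically, Result 2 bounds from below the shadows of an arbitrary set on complex lines, with a tolerance for errors. A related isoperimetric inequality for shadows on real hyperplanes was recently proved in Ref. [18]. The constants in Result 2 have not been optimized, and the required extinction becomes more demanding as n grows. It is therefore a statement of principle, whereas Eq. (19) is the proposed laboratory test.

**Conclusion**

The laser-based macroscopic quantum eraser was extended from a demonstration of fringes to a test against all nonretrocausal hidden variables of equal information capacity. For two paths, the classical cost was determined exactly in the bright limit, giving a factor κ > 1.188 and a threshold efficiency 1/κ. For many paths, the ratio of classical to quantum size was shown to grow faster than exponentially with the number of paths, at any fixed efficiency and sufficiently low dark counts. Neither violation disappears as the light becomes brighter.

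**Reference**

1. Wheeler, J. A. in *Mathematical Foundations of Quantum Theory*, Marlow, A. R. Ed. (Academic Press, 1978), pp. 9-48.
2. Scully, M. O. and Drühl, K. *Phys. Rev. A* **25**, 2208 (1982).
3. Ham, B. S. A macroscopic delayed-choice quantum eraser using a commercial laser. arXiv preprint (2022; revised 2024).
4. Chaves, R., Lemos, G. B. and Pienaar, J. Causal modeling the delayed-choice experiment. *Phys. Rev. Lett.* **120**, 190401 (2018).
5. Polino, E. *et al.* arXiv:1806.00211; Huang, H.-L. *et al.* arXiv:1806.00156; Yu, S. *et al.* *Phys. Rev. A* **100**, 012115 (2019).
6. Thenabadu, M. and Reid, M. D. Macroscopic delayed-choice and retrocausality: quantum eraser, Leggett-Garg and dimension witness tests with cat states. arXiv:2109.12465.
7. Buhrman, H., Cleve, R. and Wigderson, A. Quantum vs. classical communication and computation. *Proc. 30th STOC*, 63 (1998).
8. Montina, A. Communication cost of classically simulating a quantum channel with subsequent rank-1 projective measurement. *Phys. Rev. A* **84**, 060303(R) (2011).
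9. Toward large quantum advantage in the prepare-and-measure experiments. arXiv:2612.34450.
10. de Gois, C., Santos, T. S. R. and Vieira, C. arXiv:2609.04182; Castellano, R., Sekatski, P. and Brunner, N. arXiv:2610.19060.
11. Arrazola, J. M. and Lütkenhaus, N. Quantum communication with coherent states and linear optics. *Phys. Rev. A* **90**, 042335 (2014).
12. Tavakoli, A., Zambrini Cruzeiro, E., Brask, J. B., Gisin, N. and Brunner, N. Informationally restricted quantum correlations. *Quantum* **4**, 332 (2020).
13. Chaturvedi, A. and Saha, D. Quantum prescriptions are more ontologically distinct than they are operationally distinguishable. *Quantum* **4**, 345 (2020).
14. Tavakoli, A., Hameedi, A., Marques, B. and Bourennane, M. Quantum random access codes using single d-level systems. *Phys. Rev. Lett.* **114**, 170502 (2015).
15. Shevtsova, I. On the absolute constants in the Berry-Esseen type inequalities for identically distributed summands. arXiv:1111.6554.
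16. Lorentz, G. G. A problem of plane measure. *Amer. J. Math.* **71**, 417 (1949).
17. Kaufman, R. On Hausdorff dimension of projections. *Mathematika* **15**, 153 (1968).
18. Karasev, R., Petrunin, A. and Plakhov, A. An isoperimetric inequality for mean shadow. arXiv:2606.10608.
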